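\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\conn}{\rightsquigarrow}
\newcommand{\tr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\numberwithin{equation}{section}

\title{Long-lifespan asymptotics for frog models\\
via flattening of the two-point function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
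\maketitle

\begin{abstract}
We determine the long-lifespan end of the phase boundary of the
finite-lifespan frog model. On every transitive graph of superlinear growth,
the critical density satisfies $\lambda_c(t)\sim g(t)/t$ as $t\to\infty$,
where $g(t)$ is the expected time that the walk spends at its starting point
up to time $t$. In particular, the critical lifespan is finite at every
positive density. This proves the existence conjecture of Angel, de la Riva,
Hermon, and Shi and, together with the regularity theorem of M\"onch and
Klippel, their critical-curve conjecture. If the growth is superpolynomial, or
polynomial of sufficiently high degree, we show further that
$\lambda_c(t)=g(\infty)/t+O(t^{-2})$ and that, for large $t$, the
susceptibility has mean-field behaviour and the critical process dies out.
The main tool is a bootstrap for triangle diagrams which is closed by an
$\ell^2$-flattening inequality for invariant kernels.
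\end{abstract}

\noindent\textbf{MSC:} 60K35, 60J10, 82B43, 20F69.\\
\textbf{Keywords:} frog model, critical curve, transitive graph, triangle
diagram, approximate group.

\section{Introduction}
\label{sec:introduction}

In the frog model, a particle starts to move only when it is found by a
particle that is already moving. The model goes back to Telcs and Wormald
\cite{TW}. If the frogs are mortal, each of them has a limited time in which
to find successors, and the whole process may stop. Alves, Machado, and Popov
\cite{AMP} showed that this produces a phase transition on lattices and trees.
Angel, de la Riva, Hermon, and Shi \cite{ADHS} took up the problem on general
transitive graphs, with the density and the lifespan of the frogs as the two
parameters. The present paper concerns the regime in which frogs are rare and
long-lived. We ask whether a long life can make up for any shortage of frogs,
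and how long it has to be.

Throughout, $G=(V,E)$ is an infinite, connected, locally finite, transitive
simple graph with degree $\Delta$ and root $o$. The vertices carry independent
Poisson numbers of frogs with mean $\lambda$. Once a vertex is activated, its
frogs perform independent rate-one continuous-time simple random walks for
time $t$ and activate every vertex that they visit. Let $\cC_o$ be the set of
vertices that are eventually activated when we start by activating $o$, and put
\[
 \theta(\lambda,t):=\P_{\lambda,t}(|\cC_o|=\infty),
 \qquad
 \chi(\lambda,t):=\E_{\lambda,t}|\cC_o|.
\]
The critical density and the critical lifespan are
\[
 \lambda_c(t):=\sup\{\lambda\ge0:\theta(\lambda,t)=0\},
 \qquad
 t_c(\lambda):=\sup\{t\ge0:\theta(\lambda,t)=0\}.
\]

By the theorems of Gromov and Trofimov, the balls of $G$ either satisfy
$|B(o,n)|\asymp n^d$ for an integer $d\ge1$ or grow faster than every
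polynomial, in which case we set $d=\infty$. We call $d$ the \emph{growth
degree}. Superlinear growth means $d\ge2$. For $d=1$ the process always dies
out \cite[Theorem~1.5]{ADHS}. For all other graphs, Angel et al.\ made the
following predictions \cite[Conjectures~1.1 and~1.11]{ADHS}.

\begin{conjecture}
\label{conj:existence}
If $G$ has superlinear growth, then $0<\lambda_c(t)<\infty$ and
$0<t_c(\lambda)<\infty$ for all $t,\lambda>0$.
\end{conjecture}

\begin{conjecture}
\label{conj:curves}
If $G$ has superlinear growth, then $\lambda_c$ and $t_c$ are continuous and
strictly decreasing functions on $(0,\infty)$.
\end{conjecture}

Using the nontriviality of the percolation threshold \cite{DGRSY}, they proved
all of Conjecture~\ref{conj:existence} except for the finiteness of $t_c$,
which they obtained for nonamenable graphs and for graphs of polynomial
growth. M\"onch and Klippel \cite[Theorem~A]{MK} then showed that $\lambda_c$
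is always continuous and strictly decreasing, with $-\log\lambda_c$ locally
bi-Lipschitz, and found the limit of $t\lambda_c(t)$ as $t\downarrow0$. Their
theorem describes $t_c$ on $(\lambda_\infty,\infty)$, where
$\lambda_\infty:=\lim_{t\to\infty}\lambda_c(t)$, and it makes both conjectures
equivalent to $\lambda_\infty=0$. These works leave that identity open for
amenable graphs of exponential growth and for graphs of intermediate growth.
(A companion manuscript on the endpoint is announced in \cite{MK}; we have not
seen it.)

We prove that $\lambda_\infty=0$ in all cases, and we find the exact rate at
which this limit is approached. Let $(X_s)$ be the walk and $p_s$ its
transition kernel, and set
\[
 g(t):=\int_0^tp_s(o,o)\di s,
 \qquad
 r(t):=\E_o\bigl|\{X_s:0\le s\le t\}\bigr|-1.
\]

\begin{theoremA}
Let $G$ have superlinear growth. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\lambda_c(t)\ge1/r(t)$ for every $t>0$, and
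\[
 \lim_{t\to\infty}r(t)\lambda_c(t)
 =\lim_{t\to\infty}\frac{t\lambda_c(t)}{g(t)}=1.
\]
In particular, $\lambda_\infty=0$.
\item The maps $\lambda_c$ and $t_c$ are mutually inverse, strictly
decreasing, locally bi-Lipschitz bijections of $(0,\infty)$. Thus
Conjectures~\ref{conj:existence} and~\ref{conj:curves} hold.
\item If $d\ge3$, then
\[
 \lim_{t\to\infty}t\lambda_c(t)
 =\lim_{\lambda\downarrow0}\lambda t_c(\lambda)=g(\infty)<\infty.
\]
If $d=2$, then $\lambda_c(t)\asymp(\log t)/t$ as $t\to\infty$.
\end{enumerate}
\end{theoremA}

On $\Z^2$, for example, part~(i) gives $\lambda_c(t)\sim(\log t)/(\pi t)$.
The regularity in part~(ii) comes from \cite{MK}. What is new there is that it
covers every positive density.

The constant has a simple explanation. A walk spends time about $g(t)$ at each
vertex that it visits, so it visits about $t/g(t)$ vertices. A frog moving
through untouched territory therefore wakes
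$\lambda r(t)\approx\lambda t/g(t)$ others on average. Theorem~A says that for
large $t$ the process survives as soon as this number exceeds one by a fixed
margin.

The difficulty is to show that the frogs do not exhaust their own
surroundings. Under polynomial growth this can be done with blocks of diameter
$\sqrt t$, in the manner of the spread-out limit theorems in
\cite{BDS,Pen,ST}. For faster growth the number of neighbouring blocks is
unbounded, and the method breaks down. For independent bonds, Hartarsky,
Severo, and Teixeira \cite{HST} recently proved $p_c\le C/\Delta$ on all
transitive graphs of superlinear growth. Their criterion does not transfer to
frogs through the one-hit comparison of \cite{MK}: a vertex is empty with
probability $e^{-\lambda}$, so any independent edge field below the frog model
in that order has total weight at most $\lambda$ per vertex. We follow the
susceptibility up to the critical point instead, which gives more precise
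information.

\begin{theoremB}
There is an absolute constant $d_0<\infty$ with the following property. If
$d_0\le d\le\infty$, then there are $C,t_0<\infty$, depending only on $G$,
such that for all $t\ge t_0$ we have $r(t)>2C$ and
\begin{enumerate}[label=\textup{(\roman*)}]
\item $r(t)-C\le1/\lambda_c(t)\le r(t)$, and hence
$\lambda_c(t)=g(\infty)/t+O(t^{-2})$;
\item for $0\le\lambda<\lambda_c(t)$,
\[
 \frac1{r(t)}\le(\lambda_c(t)-\lambda)\,\chi(\lambda,t)\le\frac1{r(t)-C};
\]
\item $\theta(\lambda,t)\le8(\lambda-\lambda_c(t))$ for
$\lambda\ge\lambda_c(t)$. In particular, $\theta(\lambda_c(t),t)=0$.
\end{enumerate}
\end{theoremB}

Part~(iii) matches the linear lower bound in \cite[Theorem~1.8]{ADHS}. It
confirms the continuity of the phase transition, predicted in
\cite[Conjecture~1.10]{ADHS}, for these graphs and lifespans. We do not
address that conjecture for short lifespans or small growth degree.

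Theorem~B rests on a differential inequality of the kind introduced by
Aizenman and Newman \cite{AN}, whose error term is a triangle diagram. On
$\Z^d$, such diagrams are bounded by a bootstrap, using the lace expansion
\cite{HS} or the random-walk comparison of Duminil-Copin and Panis \cite{DP}.
On highly nonamenable graphs one can use the spectral radius \cite{Sch}. A
general amenable graph offers neither Euclidean geometry nor a spectral gap,
and we replace them by the following estimate. Let $h_t(x,y)$ be the
probability that the walk from $x$ visits $y\ne x$ by time $t$, and put
$h_t(x,x):=0$. A kernel is \emph{invariant} if it is preserved by $\Aut(G)$,
and $\nu^*$ denotes the transpose of $\nu$.

\begin{theoremC}
There is an absolute constant $d_0\ge9$ with the following property. If $G$ is
amenable and $d_0\le d\le\infty$, then there is $t_1<\infty$ such that, for
every $t\ge t_1$ and every invariant stochastic kernel $\nu$, the kernel
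$\mu:=(h_t\nu+\nu^*h_t)/(2r(t))$ satisfies
\[
 \mu^5(o,o)\le\tfrac1{32}\,\mu^4(o,o).
\]
\end{theoremC}

Since $\nu$ is arbitrary, we may take it to be the normalised two-point
function of the frog model, about which we know very little. The derivative in
$\lambda$ of a polygon diagram is bounded by the diagram with one more side.
Theorem~C bounds the pentagon in terms of the square and so closes this
hierarchy. The square then grows at most like $\chi^{1/2}$, which is
integrable up to $\lambda_c$, and the triangle stays bounded.

The proof of Theorem~C uses the $\ell^2$-flattening argument of Bourgain and
Gamburd \cite{BG}: a measure that convolution fails to spread out must charge
a translate of an approximate group. By the structure theory of Breuillard,
Green, and Tao \cite{BGT}, it then charges a coset of an essentially nilpotent
subgroup, and the factor $h_t$ rules this out. The structure theory is
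ineffective, and we give no value for $d_0$ or $t_0$.

Section~\ref{sec:walk} collects the random-walk estimates, and
Section~\ref{sec:susceptibility} derives the differential inequality.
Theorems~C and~B are proved in Sections~\ref{sec:flattening}
and~\ref{sec:bootstrap}. Section~\ref{sec:polynomial} deals with polynomial
growth, and Section~\ref{sec:curves} completes the proof of Theorem~A. The
appendix adapts the structure theorem of \cite{BGT} to automorphism groups.

\section{Random-walk traces and the hitting kernel}
\label{sec:walk}

From now on $d\ge2$. Kernels are nonnegative functions on $V\times V$. They
are multiplied as matrices and compared entrywise. For an invariant kernel $A$
we write
\[
 \tr A:=A(o,o),\qquad \|A\|_1:=\sum_yA(o,y),
\]
so that $\|AA'\|_1=\|A\|_1\|A'\|_1$. We abbreviate $h=h_t$ and
$r=r(t)=\|h\|_1$. We also write $R:=\{X_s:0\le s\le t\}$ for the trace of the
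walk, and $g_u(x,y):=\int_0^up_s(x,y)\di s$ for $u\in(0,\infty]$.

We use three standard facts; see \cite[Theorem~5.11 and Section~14]{Woe} and
\cite{HSC}. The continuous-time bounds follow from those for the lazy walk by
conditioning on the number of steps.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item For every finite $D\le d$ and all $s\ge1$, we have
$p_s(o,o)\le C_Ds^{-D/2}$.
\item If $d<\infty$, then $\E_x[d_G(x,X_s)]\le C\sqrt s$. Moreover, for every
$D$ there is $c_D>0$ such that $p_s(x,y)\ge c_Ds^{-d/2}$ whenever $s$ is large
and $d_G(x,y)\le D\sqrt s$.
\item If $d<\infty$, then $G$ is quasi-isometric to a finitely generated
nilpotent group.
\end{enumerate}

\begin{lemma}
\label{lem:hitting}
The kernel $h$ is symmetric and $h\le g_\infty$. For distinct $x,y,z$,
\begin{gather}
 g_t(x,y)\le g(t)h(x,y)\le g_{2t}(x,y),
 \label{eq:h-green}\\
 \P_x(y,z\in R)\le h(x,y)h(y,z)+h(x,z)h(z,y).
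 \label{eq:two-hit}
\end{gather}
\end{lemma}

\begin{proof}
Let $H_y$ be the hitting time of $y$. By the strong Markov property and
transitivity,
\begin{equation}
 g_u(x,y)=\E_x\bigl[g(u-H_y)\1_{\{H_y\le u\}}\bigr].
 \label{eq:first-hit}
\end{equation}
The left side is symmetric in $x$ and $y$. Taking Laplace transforms in $u$
shows that the law of $H_y$ under $\P_x$ is symmetric as well. The choices
$u=t$ and $u=2t$ give \eqref{eq:h-green}. Letting $u\to\infty$ gives
$h\le g_\infty$, because $g(\infty)\ge1$. For \eqref{eq:two-hit}, apply the
strong Markov property at the first visit to $\{y,z\}$.
\end{proof}

\begin{lemma}
\label{lem:range}
As $t\to\infty$,
\[
 r\sim\frac t{g(t)}\longrightarrow\infty
 \qquad\text{and}\qquad
 \sum_yh(o,y)^2=o(r).
\]
If $d\ge5$, then $r=t/g(\infty)+O(1)$.
\end{lemma}

\begin{proof}
Summing \eqref{eq:first-hit} over $y$, with $u=t$ and $u=(1+\varepsilon)t$,
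gives
\[
 \frac t{g(t)}\le r+1\le\frac{(1+\varepsilon)t}{g(\varepsilon t)}.
\]
By (F1), $p_s(o,o)\le C/s$. Hence $g(t)=O(\log t)$ and
$g(t)-g(\varepsilon t)\le C\log(1/\varepsilon)$ for $0<\varepsilon<1$. Thus
$g(\varepsilon t)/g(t)\to1$ whether or not $g$ is bounded, and the first claim
follows. Next, \eqref{eq:h-green} and the semigroup property give
\[
 \sum_yh(o,y)^2\le g(t)^{-2}\int_0^{4t}s\,p_s(o,o)\di s.
\]
The integrand is bounded, so the right side is $o(t/g(t))$ when
$g(\infty)=\infty$. When $g(\infty)<\infty$, the integrand tends to zero
because $p_s(o,o)$ is nonincreasing, and the same conclusion holds.

Finally, let $d\ge5$. By \eqref{eq:first-hit},
\[
 (r+1)g(\infty)-t=\E_o\sum_{y\in R}\bigl(g(\infty)-g(t-H_y)\bigr).
\]
The nonzero hitting times are distinct points of a rate-one Poisson process.
The right side therefore lies between $0$ and
$g(\infty)+\int_0^\infty(g(\infty)-g(s))\di s$, which is finite by (F1).
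\end{proof}

\section{Connection kernels and the susceptibility inequality}
\label{sec:susceptibility}

Fix $t$ and drop it from the notation. For $x\in V$ and a finite set $F\ni x$,
let $\omega_{x,F}$ indicate that some frog born at $x$ has trace $F$. By
Poisson thinning these variables are independent, and
$\P(\omega_{x,F}=1)\le\lambda\P_x(R=F)$.

A \emph{chain} is a sequence of distinct vertices $x_0,\dots,x_n$, $n\ge0$,
together with sets $F_i\ni x_{i+1}$ such that $\omega_{x_i,F_i}=1$ for $i<n$.
Its \emph{sources} are $x_0,\dots,x_{n-1}$. Write $x\conn y$ if there is a
chain from $x$ to $y$, so that $\cC_x=\{y:x\conn y\}$. Chains with no common
source use different variables. We may therefore apply the van den
Berg--Kesten (BK) inequality \cite{BK} to them; it extends to countably many
variables because all witnesses are finite. Define
\[
 \tau(x,y):=\P_\lambda(x\conn y),\qquad
 K:=h\tau,\qquad T:=K+K^*,\qquad M_n:=\tr{T^n}.
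\]
These quantities are nondecreasing in $\lambda$, and $\|\tau\|_1=\chi$. For
$\lambda<\lambda_c$, the cluster size has an exponential tail
\cite[Theorem~1.8(3)]{ADHS}, so $\chi(\lambda)<\infty$.

\subsection*{Sprinkling and tree-graph bounds}

The first lemma is a connection expansion like the one used for short
lifespans in \cite[Section~5.2]{MK}.

\begin{lemma}
\label{lem:sprinkling}
For $\lambda,\varepsilon\ge0$,
\begin{equation}
 \tau_\lambda\le I+\lambda K_\lambda,
 \qquad
 \tau_{\lambda+\varepsilon}\le\sum_{n\ge0}\varepsilon^n\tau_\lambda K_\lambda^n.
 \label{eq:sprinkling}
\end{equation}
Consequently, $\chi$ is locally Lipschitz on $[0,\lambda_c)$, and
\begin{equation}
 \lambda_c-\lambda\ge\frac1{r\chi(\lambda)}
 \qquad\text{whenever }\chi(\lambda)<\infty.
 \label{eq:lower}
\end{equation}
In particular, $\lambda_c\ge1/r$.
\end{lemma}

\begin{proof}
Splitting off the first step of a chain gives the first inequality. For the
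second, add an independent population of density $\varepsilon$. Suppose that a
chain uses the new frogs in exactly $n$ steps, from $u_i$ to $v_i$. The $u_i$
are distinct, so these steps are available with probability at most
$\prod_i\varepsilon h(u_i,v_i)$. The other $n+1$ pieces are chains of old
frogs with no common source. The BK inequality and a union bound give
\eqref{eq:sprinkling}. Taking row sums, we obtain
$\chi(\lambda+\varepsilon)\le\chi(\lambda)/(1-\varepsilon r\chi(\lambda))$
whenever $\varepsilon r\chi(\lambda)<1$. The remaining claims follow, the last
one from $\chi(0)=1$.
\end{proof}

For finite $S\subset V$, let $\cC_y^S$ be the set of endpoints of chains from
$y$ that have no vertex in $S$. It is empty when $y\in S$.

\begin{lemma}
\label{lem:tree}
Let $\lambda<\lambda_c$. For all vertices $x,w,y,y'$ and every finite $S$,
\begin{align}
 \E|\cC_y^S|&\ge\chi-\chi\sum_{v\in S}\tau(y,v),
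 \label{eq:off}\\
 \E|\cC_y\cap\cC_{y'}|&\le\chi\,(\tau\tau^*)(y,y'),
 \label{eq:merge}\\
 \P(x,w\in\cC_o)&\le\sum_{u,a,b}\tau(o,u)\,Y_u(a,b)\,\tau(a,x)\tau(b,w),
 \label{eq:fork}
\end{align}
where
$Y_u(a,b):=\1_{\{a=b=u\}}+\lambda h(u,a)h(a,b)+\lambda h(u,b)h(b,a)$.
\end{lemma}

\begin{proof}
If $z\in\cC_y\setminus\cC_y^S$, then $y\conn v$ and $v\conn z$ occur
disjointly for some $v\in S$. If $z\in\cC_y\cap\cC_{y'}$, take chains from $y$
and from $y'$ to $z$, and let $v$ be the first vertex of the second that lies
on the first. Then $y\conn v$, $y'\conn v$, and $v\conn z$ occur disjointly.
In both cases, apply the BK inequality and sum over $v$ and $z$. This proves
\eqref{eq:off} and \eqref{eq:merge}.

For \eqref{eq:fork}, take chains from $o$ to $x$ and to $w$, and let $u$ be
the last vertex of the second that lies on the first. Keep the first chain and
the part of the second after $u$. The three pieces from $o$ to $u$, from $u$
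to $x$, and from $u$ to $w$ have no common source, except that the last two
may share $u$. If they use different variables, the BK inequality gives the
term $a=b=u$. Otherwise the last two pieces begin with the same variable
$\omega_{u,F}$ and step to distinct vertices $a,b\in F\setminus\{u\}$. Then
$o\conn u$, $\{\omega_{u,F}=1\}$, $a\conn x$, and $b\conn w$ occur disjointly.
The sum of $\P(\omega_{u,F}=1)$ over $F\ni a,b$ is at most
$\lambda\P_u(a,b\in R)$, and \eqref{eq:two-hit} gives the other two terms.
\end{proof}

\subsection*{The differential inequality}

\begin{proposition}
\label{prop:differential}
If $r\ge2$, then for almost every $\lambda<\min\{\lambda_c,2/r\}$,
\[
 \chi'(\lambda)\ge\bigl(r-11(M_2+M_3)\bigr)\chi(\lambda)^2.
\]
\end{proposition}

\begin{proof}
We may assume that $M_2+M_3<\infty$. The event $\{\cC_o=S\}$ depends only on
the frogs born in $S$, and the sets $\cC_y^S$ depend only on the others. Add
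an independent population of density $\varepsilon$. With probability
$\varepsilon e^{-\varepsilon|S|}$, it has exactly one frog in $S$ and this
frog is born at a given $x\in S$. If its trace is $R$, the cluster gains at
least the vertices of $\bigcup_{y\in R\setminus\{x\}}\cC_y^S$. Divide by
$\varepsilon$ and use monotone convergence. At every point of
differentiability, we obtain
\[
 \chi'\ge\sum_S\P(\cC_o=S)\sum_{x\in S}
 \E_x\E\Bigl|\bigcup_{y\in R\setminus\{x\}}\cC_y^S\Bigr|.
\]
The size of the union is at least
$\sum_y|\cC_y^S|-\sum_{\{y,y'\}}|\cC_y\cap\cC_{y'}|$, where the second sum is
over unordered pairs of distinct vertices. By \eqref{eq:off},
\eqref{eq:merge}, and \eqref{eq:two-hit}, its expectation is at least
\[
 \chi\Bigl(r-\sum_{w\in S}K(x,w)
 -\sum_{y,y'}h(x,y)h(y,y')(\tau\tau^*)(y',y)\Bigr).
\]
The last sum equals $r\tr{K\tau^*}$. Put $W:=\tau K\tau^*$. By \eqref{eq:fork}
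and the symmetry of $h$,
\[
 \sum_{x,w}\P(x,w\in\cC_o)K(x,w)
 \le\chi\sum_{a,b}Y_o(a,b)W(a,b)
 =\chi\bigl(\tr W+\lambda r\tr{Wh}+\lambda r\tr{hW}\bigr).
\]
Since $Wh=\tau KK^*$ and $hW=K^2\tau^*$, it follows that
\[
 \frac{\chi'}{\chi^2}\ge r-\tr{\tau K\tau^*}-r\tr{K\tau^*}
 -\lambda r\tr{\tau KK^*+K^2\tau^*}.
\]
Now $h,K,K^*\le T$ and $\tau,\tau^*\le I+\lambda T$. As $\tr h=0$, we have
$\tr K\le\lambda M_2$, and so
\begin{gather*}
 \tr{\tau K\tau^*}\le3\lambda M_2+\lambda^2M_3,\qquad
 \tr{K\tau^*}\le2\lambda M_2,\\
 \tr{\tau KK^*+K^2\tau^*}\le2M_2+2\lambda M_3.
\end{gather*}
Because $\lambda r\le2$ and $\lambda\le1$, the total error is at most
$11M_2+5M_3$.
\end{proof}

Unimodularity has not been used in this section.

\section{Flattening of invariant kernels}
\label{sec:flattening}

In this section $G$ is amenable. With the topology of pointwise convergence,
$\Gamma:=\Aut(G)$ is totally disconnected and locally compact, and the
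stabiliser $U$ of $o$ is compact and open. Amenability implies that $\Gamma$
is unimodular \cite{SW}. We write $|\cdot|$ for the Haar measure with $|U|=1$.

To an invariant kernel $A$ we attach the function
$f_A(\gamma):=A(o,\gamma o)$ on $\Gamma$. Then $f_{AA'}=f_A*f_{A'}$ and
$f_{A^*}(\gamma)=f_A(\gamma^{-1})$. Moreover,
\[
 \|f_A\|_1=\|A\|_1=\|A^*\|_1,\qquad \|f_A\|_2^2=\tr{AA^*}.
\]
Call a coset of an open subgroup of infinite index a \emph{thin coset}. Since
$\gamma N=(\gamma N\gamma^{-1})\gamma$, it does not matter whether we take
left or right cosets, and all left and right translates of thin cosets are
thin. Therefore
\[
 \sigma(A):=\sup\Bigl\{\int_Df_A:D\text{ a thin coset}\Bigr\}
\]
is subadditive, is monotone in $A$, and satisfies
\begin{equation}
 \sigma(AA')\le\min\{\sigma(A)\|A'\|_1,\ \|A\|_1\sigma(A')\}.
 \label{eq:sigma-product}
\end{equation}

\subsection*{Escape from thin cosets}

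\begin{lemma}
\label{lem:escape}
For every $s>0$, we have $\sigma(p_s)\le2\Delta/\sqrt s$. Consequently,
$\sigma(h)/r\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The set $S:=\{\gamma:\gamma o\sim o\}$ is symmetric, generates $\Gamma$, and
is a union of $\Delta$ left cosets of $U$. Let $\zeta$ be uniform on $S$, and
let $\xi_s$ be a product of a Poisson$(s)$ number of independent copies of
$\zeta$. Then $f_{p_s}$ is the density of $\upsilon\xi_s$, where $\upsilon$ is
independent and uniform on $U$. It is thus enough to bound
$\P(\xi_s\in N\gamma)$ for an open subgroup $N$ of infinite index. The process
$N\xi_s$ is a rate-one Markov chain on the countably infinite set
$N\backslash\Gamma$, with the symmetric jump kernel $Q(a,b):=\P(a\zeta=b)$.

Let $F\subset N\backslash\Gamma$ be finite and nonempty. Its stabiliser
$\Sigma$ is a proper subgroup of $\Gamma$, so there is
$\gamma\in S\setminus\Sigma$. The set $\Sigma\cap\gamma U$ is either empty or
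a coset of a proper subgroup of $U$. Hence $|S\setminus\Sigma|\ge1/2$, and
\[
 \sum_{a\in F,\,b\notin F}Q(a,b)=\E[\#(F\zeta\setminus F)]\ge\frac1{2\Delta}.
\]

We conclude by Nash's method. Let $u$ be a probability vector on
$N\backslash\Gamma$, and put
$\mathcal E(u):=\frac12\sum_{a,b}Q(a,b)(u(a)-u(b))^2$. Apply the last bound to
the level sets of $u^2$ and then use the Cauchy--Schwarz inequality:
\[
 \frac{\|u\|_2^4}{2\Delta}\le\frac{\|u\|_\infty^2}{2\Delta}
 \le\frac12\sum_{a,b}Q(a,b)|u(a)^2-u(b)^2|
 \le\sqrt{2\mathcal E(u)}\,\|u\|_2.
\]
If $u_s$ is the law of the chain from any starting point and
$y(s):=\|u_s\|_2^2$, then $y'=-2\mathcal E(u_s)\le-y^3/(4\Delta^2)$. Thus
$y(s)\le\Delta\sqrt{2/s}$. By symmetry and the Cauchy--Schwarz inequality at
time $s/2$, all transition probabilities at time $s$ are at most
$2\Delta/\sqrt s$.

Finally, \eqref{eq:h-green} gives $\sigma(h)\le4\Delta\sqrt{2t}/g(t)$, which
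is $o(r)$ by Lemma~\ref{lem:range}.
\end{proof}

\subsection*{The flattening inequality}

A \emph{$\kappa$-approximate subgroup} of a locally compact group is here a
nonempty, symmetric, open, relatively compact set $A$ such that $A^2$ is
covered by at most $\kappa$ left translates of $A$. We need two results about
such sets. The first is Tao's form of the Balog--Szemer\'edi--Gowers theorem.

\begin{theorem}[{\cite[Theorem~5.4]{Tao}}]
\label{thm:bsg}
For every $c>0$ there is $\kappa<\infty$ such that the following holds in
every unimodular locally compact group. If $F$ is nonempty, open, and
relatively compact, and $\|\1_F*\1_F\|_2^2\ge c|F|^3$, then
$|F\cap\gamma A|\ge|F|/\kappa$ for some element $\gamma$ and some
$\kappa$-approximate subgroup $A$.
\end{theorem}

The second is deduced from \cite{BGT} in Appendix~\ref{app:structure}.

\begin{proposition}
\label{prop:structure}
For every $\kappa$ there is $\kappa'<\infty$ such that the following holds in
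every unimodular, totally disconnected, locally compact group. Every
$\kappa$-approximate subgroup is covered by at most $\kappa'$ left cosets of
an open subgroup $N$ which has a compact open normal subgroup $H$ such that
$N/H$ is nilpotent of step at most $\kappa'$ and is generated by at most
$\kappa'$ elements.
\end{proposition}

\begin{lemma}
\label{lem:flattening}
There are absolute constants $d_0\ge9$ and $\delta>0$ such that, if
$d\ge d_0$, every symmetric invariant stochastic kernel $\mu$ with
$\sigma(\mu)<\delta$ satisfies $\tr{\mu^4}\le2^{-20}\tr{\mu^2}$.
\end{lemma}

\begin{proof}
Put $\varepsilon:=2^{-10}$, $\eta:=\varepsilon^2/64$, $f:=f_\mu$, and
$a:=\|f\|_2^2$. Suppose that the conclusion fails, which means that
$\|f*f\|_2>\varepsilon\sqrt a$. The set $F:=\{\eta a\le f\le a/\eta\}$ has
measure at most $1/(\eta a)$. It is a union of cosets of $U$, and hence
compact and open. Write $f=f_-+f_0+f_+$ for the restrictions of $f$ to
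$\{f<\eta a\}$, $F$, and $\{f>a/\eta\}$. Then $\|f_-\|_2^2\le\eta a$ and
$\|f_+\|_1\le\eta$. Young's inequality gives
\[
 \|f*f-f_0*f_0\|_2\le2(\sqrt\eta+\eta)\sqrt a\le\varepsilon\sqrt a/2,
\]
so $\|f_0*f_0\|_2\ge\varepsilon\sqrt a/2$. Since $f_0\le(a/\eta)\1_F$ and
$\|f_0*f_0\|_2\le\|f_0\|_1\sqrt a$, we deduce that
\[
 a|F|\ge\frac{\varepsilon\eta}2,
 \qquad
 \|\1_F*\1_F\|_2^2\ge\frac{\varepsilon^2\eta^4}{4a^3}
 \ge\frac{\varepsilon^2\eta^7}4|F|^3.
\]
By Theorem~\ref{thm:bsg} and Proposition~\ref{prop:structure}, there are
absolute constants $\kappa,\kappa'$, a subgroup $N$ as in that proposition,
and a coset $\gamma N$ with $|F\cap\gamma N|\ge|F|/(\kappa\kappa')$. Hence
\[
 \int_{\gamma N}f\ge\frac{\eta a|F|}{\kappa\kappa'}
 \ge\frac{\varepsilon\eta^2}{2\kappa\kappa'}=:\delta.
\]
If $N$ had finite index, it would act properly and cocompactly on $G$. By the
\v{S}varc--Milnor lemma, $G$ would be quasi-isometric to $N/H$, whose growth
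degree is bounded in terms of $\kappa'$. Choose $d_0\ge9$ larger than this
bound. Then $\gamma N$ is thin, and so $\sigma(\mu)\ge\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
The kernel $\mu$ is symmetric, invariant, and stochastic. By
\eqref{eq:sigma-product}, $\sigma(\mu^2)\le\sigma(\mu)\le\sigma(h)/r$.
Lemma~\ref{lem:escape} makes this smaller than $\delta$ for large $t$,
uniformly in $\nu$. Lemma~\ref{lem:flattening}, applied to $\mu^2$, then gives
$\tr{\mu^8}\le2^{-20}\tr{\mu^4}$. By H\"older's inequality for the spectral
measure of $\mu$ at $o$,
\[
 \tr{\mu^5}\le\tr{\mu^4}^{3/4}\tr{\mu^8}^{1/4}\le2^{-5}\tr{\mu^4}.\qedhere
\]
\end{proof}

\section{The bootstrap and mean-field behaviour}
\label{sec:bootstrap}

We now bound the error term in Proposition~\ref{prop:differential}, uniformly
in both parameters.

\begin{proposition}
\label{prop:bootstrap}
If $d\ge d_0$, there is $b<\infty$ such that $M_2+M_3\le b$ for all
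sufficiently large $t$ and all $\lambda<\min\{\lambda_c,2/r\}$.
\end{proposition}

\begin{proof}
\emph{Nonamenable graphs.}
The spectral radius $\rho$ of simple random walk is less than one
\cite[Section~10]{Woe}. Write $\|\cdot\|$ for the operator norm on
$\ell^2(V)$. By Lemma~\ref{lem:hitting}, $\|h\|\le\|g_\infty\|\le1/(1-\rho)$.
For large $t$, every $\lambda<2/r$ therefore satisfies $\lambda\|h\|\le1/2$.
By \eqref{eq:sprinkling}, $\tau\le\sum_n(\lambda h)^n$, and so $\|\tau\|\le2$.
Hence $M_n\le\|T\|^n\le(4/(1-\rho))^n$.

\emph{Amenable graphs.}
Here $\|T\|_1=2r\chi$, so $M_n\le(2r\chi)^n$. Multiplying
\eqref{eq:sprinkling} by $h$ and adding the transpose gives
$T_{\lambda+\varepsilon}\le\sum_{j\ge0}\varepsilon^jT_\lambda^{j+1}$. Thus
\[
 M_n(\lambda)\le M_n(\lambda+\varepsilon)
 \le\sum_{j\ge0}\binom{n+j-1}j\varepsilon^jM_{n+j}(\lambda).
\]
It follows that $M_n$ is locally Lipschitz on $[0,\lambda_c)$ and that
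\begin{equation}
 M_n'\le nM_{n+1}\qquad\text{almost everywhere}.
 \label{eq:hierarchy}
\end{equation}
At $\lambda=0$ we have $T=2h\le2g_\infty$. Since $d\ge9$, (F1) gives
\[
 M_n(0)\le b_n:=2^n\int_0^\infty\frac{s^{n-1}}{(n-1)!}\,p_s(o,o)\di s<\infty,
 \qquad n=2,3,4.
\]
Set $b:=b_2+b_3+1$, and take $t\ge t_1$ so large that $r>22b+12b_4$.

If the claim fails, there is a smallest $\lambda_1<\min\{\lambda_c,2/r\}$ at
which $M_2+M_3=b$. Proposition~\ref{prop:differential} gives
$\chi'\ge r\chi^2/2$ almost everywhere on $[0,\lambda_1]$. Theorem~C with
$\nu=\tau/\chi$, for which $\mu=T/(2r\chi)$, gives $M_5\le r\chi M_4/16$. By
\eqref{eq:hierarchy},
\[
 M_4'\le\frac{r\chi}4M_4\le\frac{\chi'}{2\chi}M_4,
\]
and so $M_4\le b_4\chi^{1/2}$ on $[0,\lambda_1]$. Two further applications of
\eqref{eq:hierarchy} yield
\begin{align*}
 M_3(\lambda_1)&\le b_3+3b_4\int_0^{\lambda_1}\chi^{1/2}\di\lambda
 \le b_3+\frac{6b_4}r\int_0^{\lambda_1}\frac{\chi'}{\chi^{3/2}}\di\lambda
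 \le b_3+\frac{12b_4}r,\\
 M_2(\lambda_1)&\le b_2+2b\lambda_1\le b_2+\frac{4b}r.
\end{align*}
The sum of the right sides is less than $b$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Put $C:=11b$ and $\Lambda:=\min\{\lambda_c,2/r\}$. Take $t$ so large that
Proposition~\ref{prop:bootstrap} applies and $r>2C+2$. By
Proposition~\ref{prop:differential}, $-(1/\chi)'\ge r-C$ almost everywhere on
$[0,\Lambda)$. Integration gives
\[
 \frac1{\chi(\lambda)}\ge(r-C)(\Lambda-\lambda),\qquad0\le\lambda<\Lambda.
\]
At $\lambda=0$ this says that $\Lambda\le1/(r-C)<2/r$. Hence
$\Lambda=\lambda_c$. Parts~(i) and~(ii) now follow from \eqref{eq:lower} and
Lemma~\ref{lem:range}.

For part~(iii) we use a change of measure, following Newman \cite{New}. Let
$0<\lambda<\lambda_c<\lambda'$, and let $Z$ be the number of frogs born in
$\cC_o$. The event $\{o\conn x\}$ is independent of the frogs born at $x$, so
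$\E_\lambda Z=\lambda\chi(\lambda)$. Since $\{\cC_o=S\}$ depends only on the
frogs born in $S$, summing over finite $S$ gives
\[
 1-\theta(\lambda')
 =\E_\lambda\bigl[e^{-(\lambda'-\lambda)|\cC_o|}(\lambda'/\lambda)^Z\bigr].
\]
By $e^x\ge1+x$ and $\log(\lambda'/\lambda)\ge1-\lambda/\lambda'$,
\[
 \theta(\lambda')
 \le\chi(\lambda)\Bigl(\lambda'-\lambda-\lambda\log\frac{\lambda'}\lambda\Bigr)
 \le\chi(\lambda)\frac{(\lambda'-\lambda)^2}{\lambda'}.
\]
For $0<\varepsilon<\lambda_c$, take $\lambda=\lambda_c-\varepsilon$ and
$\lambda'=\lambda_c+\varepsilon$. Part~(ii) and $\lambda'\ge1/r$ give
$\theta(\lambda_c+\varepsilon)\le4\varepsilon r/(r-C)\le8\varepsilon$. For
$\varepsilon\ge\lambda_c$, survival requires a frog at $o$, so
$\theta(\lambda_c+\varepsilon)\le\lambda_c+\varepsilon\le2\varepsilon$.
Monotonicity then gives $\theta(\lambda_c)=0$.
\end{proof}

\section{Renormalisation under polynomial growth}
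\label{sec:polynomial}

In this section $2\le d<\infty$. We fix $m\in(1,2]$ and put
$\lambda:=m/r$ and $\ell:=\lceil\sqrt t\,\rceil$. Our aim is to prove survival
for large $t$. Renormalisation was also used for these graphs in \cite{ADHS},
at a fixed density. To come within an arbitrary factor $m>1$ of the branching
threshold, we follow the scheme of \cite{BDS,Pen} and let the frogs multiply
for many generations inside each block.

By \eqref{eq:h-green}, (F2), and Lemma~\ref{lem:range}, the symmetric
stochastic kernel $J:=h/r$ satisfies, for every fixed $D$ and all large $t$,
\begin{equation}
 \sum_yJ(x,y)d_G(x,y)\le C_1\ell,
 \qquad
 J(x,y)\ge c'_D\ell^{-d}\quad\text{if }0<d_G(x,y)\le D\ell.
 \label{eq:J}
\end{equation}

\begin{lemma}
\label{lem:growth}
For every $D\ge1$ there is $n\ge1$ such that, for all large $t$ and all $x,z$
with $d_G(x,z)\le D\ell$,
\[
 \sum_{y\in B(z,\ell)}(\lambda h)^n(x,y)\ge4.
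\]
\end{lemma}

\begin{proof}
Put $B:=B(z,\ell)$ and $B':=B\setminus\{x\}$, and let $k\ge1$. Below, $c>0$
may change from line to line but does not depend on $k$ or $t$. By
\eqref{eq:J}, $J(x,y)\ge c\ell^{-d}$ and $J\1_B(y)\ge c$ for $y\in B'$.
Therefore
\[
 J^{2k+2}\1_B(x)\ge c\ell^{-d}\sum_{y,y'\in B'}J^{2k}(y,y')
 =c\ell^{-d}\|J^k\1_{B'}\|_2^2.
\]
By symmetry, \eqref{eq:J}, and Markov's inequality, the sum of $J^k\1_{B'}$
over $B(z,(1+2C_1k)\ell)$ is at least $|B'|/2$. The Cauchy--Schwarz inequality
gives $\|J^k\1_{B'}\|_2^2\ge c\ell^dk^{-d}$. Thus
$(\lambda h)^{2k+2}\1_B(x)\ge cm^{2k+2}k^{-d}$, which exceeds $4$ for large
$k$.
\end{proof}

\subsection*{Moves and trials}

We explore the process as follows. At each stage there is a set
$\mathcal I\subset\cC_o$ of \emph{inspected} vertices, at which the number of
frogs is known. A frog is \emph{used} once its trace has been revealed. Given
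the history, the frog numbers outside $\mathcal I$ and the traces of unused
frogs are independent and have their original laws.

Fix an integer $L\ge2$. To \emph{move} an unused frog born at
$x\in\mathcal I$, reveal its trace $R$. If $|R|\le Lr$, inspect all vertices
of $(R\cap B(x,L\ell))\setminus\mathcal I$; otherwise inspect nothing. Let $Z$
be the number of frogs found. If $Z\le L$, they are the \emph{children} of the
moved frog. If $Z>L$, it has no children.

\begin{lemma}
\label{lem:move}
There is $C_2$, depending only on $G$, such that the following holds for every
$L\ge2$, every $C_*$, and all large $t$. Suppose that
$|\mathcal I\cap B(x,L\ell)|\le C_*r$ before a frog born at $x$ is moved, and
let $\nu(y)$ be the conditional expected number of its children at $y$. Then
\[
 \nu(y)\le\lambda h(x,y),
 \qquad
 \sum_y\bigl(\lambda h(x,y)-\nu(y)\bigr)\le\frac{C_2}L.
\]
\end{lemma}

\begin{proof}
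The first bound is clear. The sum in the second is at most
\[
 \lambda\E_x\bigl[|R|;|R|>Lr\bigr]
 +\lambda\sum_{y\notin B(x,L\ell)}h(x,y)
 +\lambda\sum_{y\in\mathcal I\cap B(x,L\ell)}h(x,y)
 +\E[Z;Z>L].
\]
By \eqref{eq:two-hit}, $\E_x|R|^2\le2r^2+3r+1\le6r^2$, so the first term is at
most $12/L$. The second is at most $2C_1/L$ by \eqref{eq:J}. The third is at
most $(2/r)(C_*r\sum_yh(o,y)^2)^{1/2}$, which tends to zero by
Lemma~\ref{lem:range}. Given $R$, the variable $Z$ is Poisson with mean at
most $\lambda|R|$. Hence $\E Z^2\le28$, and the last term is at most $28/L$.
\end{proof}

A \emph{trial} of depth $n$ starts from one unused frog, which forms
generation $0$. For $j=0,\dots,n-1$, we move the frogs of generation $j$ one
after another, and their children form generation $j+1$. The frogs of
generation $n$ stay unused and are the \emph{output}. A trial has at most
$L^n$ moves and at most $L^n$ output frogs.

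\begin{lemma}
\label{lem:trial}
Let $D$ and $n$ be as in Lemma~\ref{lem:growth}, let $L\ge n2^nC_2$, and fix
$C_*$. Suppose that $|\mathcal I\cap B(y,L\ell)|\le C_*r$ for all $y$
throughout a trial started from a frog born at $x$. If $t$ is large and
$d_G(x,z)\le D\ell$, then the conditional expected number of output frogs in
$B(z,\ell)$ is at least $3$.
\end{lemma}

\begin{proof}
Put $\phi_j:=(\lambda h)^j\1_{B(z,\ell)}\le2^j$, and let $Y_j$ be the sum of
$\phi_{n-j}$ over the birthplaces of the frogs of generation $j$. By
Lemma~\ref{lem:move}, the children of such a frog born at $y$ contribute at
least $\phi_{n-j}(y)-2^{n-j-1}C_2/L$ to $Y_{j+1}$ in conditional expectation.
Generation $j$ has expected size at most $2^j$. Hence
$\E Y_{j+1}\ge\E Y_j-1/n$. Now $Y_0\ge4$, and $Y_n$ is the number of output
frogs in $B(z,\ell)$.
\end{proof}

\subsection*{Comparison with oriented percolation}

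\begin{proposition}
\label{prop:polynomial}
If $2\le d<\infty$ and $m\in(1,2]$, then $\theta(m/r(t),t)>0$ for all
sufficiently large $t$.
\end{proposition}

\begin{proof}
By (F3), there are a finitely generated nilpotent group $N$ and a
quasi-isometry $\Phi:N\to V$, and we may assume that $\Phi(1)=o$. Since
$d\ge2$, the group $N$ is not virtually cyclic, so its abelianisation has
torsion-free rank at least two. Choose a homomorphism $\pi:N\to\Z^2$ and
$a_1,a_2\in N$ with $\pi(a_i)=e_i$. For some $C_0$ and all
$\gamma,\gamma'\in N$,
\begin{equation}
 d_G(\Phi(\gamma),\Phi(\gamma a_i^\ell))\le C_0\ell,
 \qquad
 |\pi(\gamma)-\pi(\gamma')|\le C_0\bigl(d_G(\Phi(\gamma),\Phi(\gamma'))+1\bigr).
 \label{eq:qi}
\end{equation}
Take $D:=C_0+1$, and fix $n$ and $L$ as in Lemma~\ref{lem:trial}. Then fix an
integer $q$ so large that $p:=1-2\exp\{-q/(2L^{2n})\}$ exceeds the critical
probability of oriented site percolation on $\Z_{\ge0}^2$.

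A site $v\in\Z_{\ge0}^2$ is \emph{reached} once it has been given an element
$\gamma_v\in N$ with $\pi(\gamma_v)=\ell v$ and a stock of $q$ unused frogs
born at inspected vertices of $B(\Phi(\gamma_v),\ell)$. We begin by inspecting
$o$. With positive probability it carries at least $q$ frogs, and then the
origin is reached with $\gamma_0=1$.

Reached sites are processed one at a time, in order of increasing $v_1+v_2$.
To process $v$, run a trial of depth $n$ from each frog of its stock in turn.
Call $v$ \emph{open} if, for both $i=1,2$, at least $2q$ of the output frogs
lie in $B(\Phi(\gamma_va_i^\ell),\ell)$. In that case select two disjoint sets
of $q$ output frogs, one in each ball. If $v+e_i$ has not yet been reached,
give it the $i$th set and the element $\gamma_va_i^\ell$.

We check the hypothesis of Lemma~\ref{lem:trial}. Processing $v$ inspects at
most $qL^{n+1}r$ vertices, all within distance $(nL+1)\ell$ of
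$\Phi(\gamma_v)$. If a ball of radius $L\ell$ contains vertices inspected for
$v$ and for $v'$, then \eqref{eq:qi} gives $|v-v'|\le C_0(2nL+2L+3)$. Each
site is processed at most once. Hence $|\mathcal I\cap B(y,L\ell)|\le C_*r$
for all $y$ and at all times, with a deterministic $C_*$ that does not depend
on $t$.

For large $t$, each of the $q$ trials therefore contributes to each target
ball a number of frogs in $[0,L^n]$ with conditional mean at least $3$. By the
Azuma--Hoeffding inequality, every processed site is open with conditional
probability at least $p$, whatever the history. The set of reached sites thus
stochastically dominates the cluster of the origin in supercritical oriented
site percolation. If infinitely many sites are reached, then infinitely many
frogs are activated, and $\cC_o$ is infinite.
\end{proof}

\section{Critical curves and Conjectures 1 and 2}
\label{sec:curves}

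\begin{proof}[Proof of Theorem~A]
Lemma~\ref{lem:sprinkling} gives $\lambda_c(t)\ge1/r(t)$. The bound
$\limsup_{t\to\infty}r(t)\lambda_c(t)\le1$ follows from Theorem~B(i) if
$d=\infty$, and from Proposition~\ref{prop:polynomial} with $m\downarrow1$ if
$d<\infty$. Lemma~\ref{lem:range} completes the proof of~(i).

By \cite[Theorem~A(i)]{MK}, $\lambda_c$ is finite, continuous, and strictly
decreasing on $(0,\infty)$, and $-\log\lambda_c$ is locally bi-Lipschitz. We
have $\lambda_c(t)\ge1/r(t)\ge1/t$, and $\lambda_c(t)\to0$ as $t\to\infty$
by~(i). So $\lambda_c$ is a locally bi-Lipschitz bijection of $(0,\infty)$. If
$\lambda=\lambda_c(t)$, strict decrease gives $\theta(\lambda,s)=0$ for $s<t$
and $\theta(\lambda,s)>0$ for $s>t$. Hence $t_c(\lambda)=t$, which
proves~(ii).

If $d\ge3$, then $g(\infty)<\infty$ by (F1), and
$t\lambda_c(t)\to g(\infty)$ by~(i). Substituting $t=t_c(\lambda)$, which
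tends to infinity as $\lambda\downarrow0$, gives the second limit in~(iii). If
$d=2$, then (F1) and (F2) give $g(t)\asymp\log t$.
\end{proof}

\appendix

\section{Adaptation of the structure theorem to totally disconnected groups}
\label{app:structure}

Here we prove Proposition~\ref{prop:structure}, for which we claim no
originality. Approximate subgroups of general locally compact groups are the
subject of Carolino's thesis \cite{Car}, which was applied to transitive
graphs in \cite{TT}. A measurability question about that thesis is raised in
\cite[Section~6]{JTZ}, so we give a direct reduction to the finite case, using
only compact open sets. The steps are Sanders' lemma \cite{San}, Hrushovski's
Lie model \cite{Hru} (see also \cite{BGT,Mac}), and Gleason's convolution
argument as used in \cite[Section~8]{BGT}. We quote three results.

\begin{enumerate}[label=\textup{(\alph*)}]
\item Proposition~\ref{prop:structure} holds for discrete groups and
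approximate subgroups that contain the identity \cite[Theorem~1.6]{BGT}.
\item If a topological group has a totally bounded identity neighbourhood,
then its Hausdorff quotient is a dense subgroup of a locally compact group
\cite{Wei}.
\item Every locally compact group has an open subgroup whose quotient by some
compact normal subgroup is a Lie group. This is the Gleason--Yamabe theorem;
see \cite[Appendix~B]{BGT}.
\end{enumerate}

In a unimodular, totally disconnected, locally compact group, call a set
\emph{admissible} if it is compact, open, symmetric, and contains the
identity. By van Dantzig's theorem, every identity neighbourhood contains a
compact open subgroup.

\begin{lemma}
\label{lem:sanders}
If $A$ is admissible and $|A^2|\le\kappa|A|$, then there is an admissible set
$S$ with $S^8\subset A^4$ and $|S|\ge c(\kappa)|A|$, where $c(\kappa)>0$
depends only on $\kappa$.
\end{lemma}

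\begin{proof}
Put $u_0:=1$ and $u_{i+1}:=u_i^2/(2\kappa)$. Let $\alpha_i$ be the infimum of
$|DA|$ over compact open $D\subset A$ with $|D|\ge u_i|A|$. As
$|A|\le\alpha_i\le\kappa|A|$, we have $\alpha_{i+1}>\frac78\alpha_i$ for some
$i$ bounded in terms of $\kappa$. Choose $D$ as in the definition of
$\alpha_i$ with $\frac78|DA|<\alpha_{i+1}$, and set
\[
 S:=\{x:|xD\cap D|\ge u_{i+1}|A|\}.
\]
The function $x\mapsto|xD\cap D|$ is locally constant, symmetric, supported in
$A^2$, and bounded by $|A|$. Its integral is $|D|^2\ge u_i^2|A|^2$. Hence $S$
is admissible and $|S|\ge u_i^2|A|/2$. For $x\in S$,
\[
 |xDA\cap DA|\ge|(xD\cap D)A|\ge\alpha_{i+1}>\tfrac78|DA|.
\]
The function $x\mapsto|xDA\setminus DA|$ is subadditive, so $xDA$ meets $DA$
for every $x\in S^8$. This gives $S^8\subset A^4$.
\end{proof}

\begin{lemma}
\label{lem:gleason}
Let $B$ be admissible with $|B^3|\le\beta|B|$, and suppose that, for some
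$m\ge1$,
\begin{equation}
 x,x^2,\dots,x^m\in B^4\quad\Longrightarrow\quad x\in B.
 \label{eq:trapping}
\end{equation}
Let $Q$ be the set of elements all of whose powers lie in $B$. If
$Q^k\subset B$ for some $k>2m\beta$, then $Q$ generates a compact open
subgroup that is normalised by $B$.
\end{lemma}

\begin{proof}
The set $Q$ is symmetric and contains an open subgroup. By
\eqref{eq:trapping}, it is invariant under conjugation by elements of $B$. It
suffices to show that $Q^{2k}\subset B$, since iteration then places the open
group generated by $Q$ inside the compact set $B$.

Write $\partial_qf(x):=f(q^{-1}x)-f(x)$. The function
$\psi:=k^{-1}\sum_{i=0}^{k-1}\1_{Q^iB}$ satisfies $\1_B\le\psi\le\1_{B^2}$ and
$\|\partial_q\psi\|_\infty\le1/k$ for $q\in Q$. The function
$\Psi:=\psi*\psi/|B|$ is bounded, vanishes outside $B^4$, and has
$\Psi(1)\ge1$. For $q,q'\in Q$,
\[
 \partial_{q'}\partial_q\Psi(x)
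 =\frac1{|B|}\int_{B^3}\partial_q\psi(y)\,
   (\partial_{y^{-1}q'y}\psi)(y^{-1}x)\di y,
\]
so $\|\partial_{q'}\partial_q\Psi\|_\infty\le\beta/k^2$. All powers of $q$ lie
in $Q$, and
\[
 \partial_{q^n}\Psi
 =n\,\partial_q\Psi+\sum_{i=0}^{n-1}\partial_{q^i}\partial_q\Psi.
\]
Dividing by $n$ and letting $n\to\infty$ gives
$\|\partial_q\Psi\|_\infty\le\beta/k^2$. Hence $\Psi\ge1-2m\beta/k>0$ on
$Q^{2mk}$. Thus $Q^{2mk}\subset B^4$, and \eqref{eq:trapping} gives
$Q^{2k}\subset B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
If $A$ is a $\kappa$-approximate subgroup, the compact set
$\overline A\cup\{1\}$ lies in the open set $A^2\cup A^3$. There is an
admissible set between the two, and it is a $3\kappa^5$-approximate subgroup.
We may therefore restrict attention to admissible sets. Suppose that, for some
$\kappa$ and every $n$, there is an admissible $\kappa$-approximate subgroup
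$A_n$ of a group $\Gamma_n$ for which the conclusion fails with $\kappa'=n$.

\emph{A locally compact model.}
Starting from $S_{0,n}:=A_n$, repeated use of Lemma~\ref{lem:sanders} gives
admissible sets with $S_{i+1,n}^8\subset S_{i,n}^4\subset A_n^4$ and
$|S_{i,n}|\ge c_i|A_n|$, where $c_i>0$ does not depend on $n$. Put
$W_{i,n}:=S_{i,n}^4$. A maximal family of disjoint left translates of
$S_{i,n}$ by elements of $A_n^j$ shows that $A_n^j$ is covered by at most
$\kappa^{j+3}/c_i$ left translates of $W_{i,n}$.

Take ultraproducts over $n$ along a nonprincipal ultrafilter. We obtain sets
$\mathbf A$ and $\mathbf W_i$ with $\mathbf W_{i+1}^2\subset\mathbf W_i$. Let
$\cG:=\bigcup_j\mathbf A^j$ be the group generated by $\mathbf A$. Call a
finite intersection of $\cG$-conjugates of the sets $\mathbf W_i$
\emph{basic}. The basic sets form a neighbourhood base at the identity for a
group topology on $\cG$.

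Every $\mathbf A^j$ is covered by finitely many left translates of any basic
set. For a single conjugate $x\mathbf W_ix^{-1}$, this follows by covering
$\mathbf A^jx$ with translates of $\mathbf W_i$. For an intersection, use
$\mathbf W_{i+1}^2\subset\mathbf W_i$ and the following observation: if the
sets $V_k$ are symmetric and $z\in\bigcap_kx_kV_k$, then
$\bigcap_kx_kV_k\subset z\bigcap_kV_k^2$. In particular, the neighbourhood
$\mathbf W_0=\mathbf A^4$ is totally bounded. By (b) and (c), there is a
continuous homomorphism $\pi$ from an open subgroup of $\cG$ to a Lie group
such that preimages of relatively compact sets are totally bounded.

\emph{A set with the trapping property.}
Choose a symmetric, open, relatively compact identity neighbourhood $O$ in the
Lie group such that $\overline O^{\,8}$ contains no nontrivial subgroup. By
compactness, there is $m$ such that $x,\dots,x^m\in\overline O^{\,8}$ implies
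$x\in O$. Take a basic set $\mathbf V\subset\pi^{-1}(O)$, and cover
$\pi^{-1}(O)$ by finitely many sets $x_k\mathbf V$ with $x_k\in\pi^{-1}(O)$.
Then $\mathbf B:=\bigcup_k(x_k\mathbf V\cup\mathbf Vx_k^{-1})$ is an
ultraproduct of admissible sets $B_n$, and
\[
 \mathbf V\subset\pi^{-1}(O)\subset\mathbf B\subset\pi^{-1}(O^2).
\]
Consequently, $\mathbf B$ satisfies \eqref{eq:trapping}. It lies in a power of
$\mathbf A$, so for some $j$ each of $\mathbf A$ and $\mathbf B^2$ is covered
by $j$ left translates of $\mathbf B$. Define $Q_n$ from $B_n$ as in
Lemma~\ref{lem:gleason}, and let $\mathbf Q$ be the ultraproduct of these
sets. All powers of an element of $\mathbf Q$ lie in $\mathbf B$. Hence
$\mathbf Q\subset\ker\pi$, and so $\mathbf Q^{2mj^2+1}\subset\mathbf B$.

\emph{Reduction to a discrete group.}
By \L o\'s's theorem, there are arbitrarily large $n$ for which $B_n$
satisfies \eqref{eq:trapping}, $Q_n^{2mj^2+1}\subset B_n$, and each of $A_n$
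and $B_n^2$ is covered by $j$ left translates of $B_n$. Then
$|B_n^3|\le j^2|B_n|$, and Lemma~\ref{lem:gleason} gives a compact open normal
subgroup of the group generated by $B_n$. The quotient is discrete, and the
image of $B_n$ in it is a finite $j$-approximate subgroup. Apply (a) to this
image and take preimages of the resulting subgroups. This proves the
conclusion for $A_n$ with a constant depending only on $j$, which is a
contradiction for large $n$.
\end{proof}

\end{document}
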